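\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Exponentially Accurate Born-Oppenheimer Expansions for Coulomb Molecules, Including Renner-Teller Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a molecule with Coulomb interactions and nuclear masses proportional to $\ep^{-4}$, near a non-degenerate equilibrium at which the electronic level may have any finite multiplicity. All nuclei may move and the molecule may be linear, so Renner-Teller intersections are included. For each total angular momentum, we construct expansions in powers of $\ep$ whose $k$th energy coefficients are bounded by $C^k\sqrt{k!}$. Optimal truncation gives errors at most $e^{-\kappa/\ep^2}$. At a global minimum the expansions account for every low-lying eigenvalue. Coulomb examples show that both bounds are optimal up to the constants. We also prove that the ground state of Renner's Hamiltonian undergoes exactly one level crossing.
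\end{abstract}

\section{Introduction and Background}

Born and Oppenheimer \cite{BO} proposed computing the bound states of a molecule as power series in $\ep$, the fourth root of the ratio of electronic to nuclear mass. Their calculation requires the electronic level to be simple at the equilibrium position of the nuclei. This fails for a linear molecule whose electrons have non-zero angular momentum about the axis. The level is then double when the nuclei are aligned, and it splits when the molecule bends. This is the Renner-Teller effect \cite{Re}.

Herman \cite{Her} gave a rigorous expansion in this situation. He took a triatomic molecule with smooth potentials, clamped the two outer nuclei, and assumed that the electronic surfaces separate at second order. For each $K$ he constructed quasimodes with error $C_K\ep^{K+1}$. He expected the result to extend to Coulomb potentials, and he found numerical evidence of a crossing in the ground state.

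Our main result is Theorem \ref{main}. It treats Coulomb potentials, allows all nuclei to move, and needs no assumption on the multiplicity of the level or the order at which it splits. It also identifies the true eigenvalues, and it replaces the error $C_K\ep^{K+1}$ by an exponentially small one. Theorem \ref{sharp} shows that the estimates are optimal.

For a simple electronic level, the rigorous theory began with Combes, Duclos, and Seiler \cite{CDS}. Expansions to all orders were obtained by Hagedorn for smooth potentials \cite{H1} and for diatomic Coulomb systems \cite{H2}. Klein, Martinez, Seiler, and Wang \cite{KMSW} treated polyatomic Coulomb systems. See \cite{Je} for a survey. Exponential accuracy by optimal truncation was proved by Toloza \cite{To} for scalar semiclassical operators, and by Hagedorn and Joye \cite{HJ} for the time-dependent problem. The closest results for bound states are those of Hagedorn and Toloza \cite{HT1,HT2}. They assume one nuclear degree of freedom, an analytic electronic Hamiltonian, and a simple level. We know of no earlier exponential estimate for the bound state expansion with Coulomb forces, even for a simple level, or at a Renner-Teller intersection.

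Several of our tools are standard. We use Hunziker's distortion \cite{Hu} as in \cite{KMSW}, body-fixed coordinates of the kind used by Watson \cite{Wa}, and Combes-Thomas estimates \cite{CT}. Degenerate levels are handled by a formal spectral projection, as in \cite{HS,LR}. The main new step is to measure all terms with one weight, the exponential of the nuclear oscillator number plus the distance of the electrons from the origin. With this weight each power of $\ep$ costs exactly half a power of the exponent, including the unbounded terms produced by rotation. The factorial bound then follows by Ovsyannikov's method of shrinking weights.

\section{Description of the Model and Statement of the Main Theorem}

Consider $N\ge1$ electrons of mass $1$ at $x=(x_1,\dots,x_N)$, and $M\geq2$ nuclei at $R=(R_1,\dots,R_M)$ with masses $\ep^{-4}m_j$ and charges $Z_j>0$. The electronic Hamiltonian is
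$$
h(R)=-\frac12\Delta_x-\sum_{i,j}\frac{Z_j}{|x_i-R_j|}+\sum_{i<k}\frac1{|x_i-x_k|}+\sum_{j<k}\frac{Z_jZ_k}{|R_j-R_k|}.
$$
It acts on $\mathcal H_{el}$, the range in $L^2(\R^{3N})$ of an orthogonal projection that is a real linear combination of permutations of the electrons. This allows us to fix the statistics and the total spin. We treat two models together.

\medskip\noindent{\bf The free model.} After removing the center of mass, $R$ ranges over $\cX=\{\sum m_jR_j=0\}$. We put $\mu=1/\sum m_j$ and $G=SO(3)$.

\medskip\noindent{\bf The clamped model} of \cite{Her}. Here $M=3$, the nuclei $R_1$ and $R_3$ are fixed on the positive and negative $z$-axis, and $R_2$ moves in the plane $z=0$. We let $\cX$ be this plane of configurations and put $m_2=1$, $\mu=0$. The group $G$ is either $SO(2)$ or trivial.

\medskip
In both cases $\cX$ has the metric $\sum m_j|dR_j|^2$, and the molecular Hamiltonian
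$$
H(\ep)=-\frac{\ep^4}2\Delta_\cX-\frac{\ep^4\mu}2\Big(\sum_i\nabla_{x_i}\Big)^2+h(R)
$$
is self-adjoint on the Sobolev space $H^2$.

We fix the total angular momentum by choosing an irreducible unitary representation $\pi$ of $G$ on a space $V_\pi$. Let $\cE=\mathcal H_{el}\otimes V_\pi$ and $(\rho(g)\psi)(x)=\pi(g)\psi(g^{-1}x)$. We write $H_\pi(\ep)$ for the restriction of $H(\ep)$ to
$$
\mathcal H_\pi=\{\Psi\in L^2(\cX;\cE):\ \Psi(gR)=\rho(g)\Psi(R)\text{ for all }g\in G\}.
$$
The operator $H(\ep)$ is a direct sum of copies of the $H_\pi(\ep)$.

\begin{itemize}
\item[(H1)] The nuclei of $R^0\in\cX$ are distinct, and $E_0$ is an isolated eigenvalue of $h(R^0)$ of finite multiplicity.
\end{itemize}
Let $G_0$ be the stabilizer of $R^0$ in $G$, and let $\cY\cong\R^d$ be the normal space to the orbit $GR^0$ at $R^0$. For small $q\in\cY$, let $P(q)$ be the spectral projection of $h(R^0+q)$ for the eigenvalues near $E_0$. Let $E_-(q)$ be the smallest of these eigenvalues, and put $P=P(0)$.
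\begin{itemize}
\item[(H2)] There is $c>0$ such that $E_-(q)\ge E_0+c|q|^2$ for small $q\in\cY$.
\end{itemize}
We show below that the strong limit
$$
W(q)=\lim_{t\to0}t^{-2}\big(h(R^0+tq)-E_0\big)P(tq)
$$
exists. It is a quadratic form in $q$ whose values are Hermitian matrices on $\Ran P$. Call a function $u:\cY\to\cE$ \emph{equivariant} if $u(gq)=\rho(g)u(q)$ for $g\in G_0$. The leading order Hamiltonian is
$$
\HH=-\tfrac12\Delta_X+W(X),
$$
acting on the equivariant functions in $L^2(\cY;\Ran P)$, where $P$ now acts on $\cE$. Its spectrum is discrete.

The following hypothesis is needed only to identify the true eigenvalues.
\begin{itemize}
\item[(H3)] We have $h(R)\ge E_0$ for all $R$. There are finitely many orbits satisfying (H1) and (H2) with this $E_0$. Outside each neighborhood of their union, $h(R)-E_0$ has a positive lower bound.
\end{itemize}
Under (H3), $\HH$ denotes the direct sum of the operators attached to these orbits.

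\begin{thm}\label{main}
Assume (H1) and (H2). Let $L>0$ lie outside the spectrum of $\HH$, and let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $\HH$ below $L$. There are real formal series
$$
E_n(\ep)=E_0+\lambda_n\ep^2+\sum_{k\ge3}E_n^{(k)}\ep^k,\qquad n=1,\dots,m,
$$
which we number in lexicographic order, and constants $C,\kappa,\ep_0>0$ with the following properties. Let $0<\ep<\ep_0$ and $2\le K\le\kappa\ep^{-2}$, and let $E_{n,K}$ be the sum of $E_n(\ep)$ through order $K$.
\begin{enumerate}
\item For all $k\ge3$, $\ |E_n^{(k)}|\le C^k\sqrt{k!}$.
\item There are quasimodes $\Phi_{n,K}\in D(H_\pi(\ep))$ with $|\langle\Phi_{n,K},\Phi_{n',K}\rangle-\delta_{nn'}|\le C\ep$ and
$$
\|(H_\pi(\ep)-E_{n,K})\Phi_{n,K}\|\le(C\ep)^{K+1}\sqrt{K!}.
$$
\item If (H3) holds, the spectrum of $H_\pi(\ep)$ in $(-\infty,E_0+L\ep^2]$ consists of exactly $m$ eigenvalues $\mathsf E_1(\ep)\le\dots\le\mathsf E_m(\ep)$, counted with multiplicity, and
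$$
|\mathsf E_n(\ep)-E_{n,K}|\le(C\ep)^{K+1}\sqrt{K!}.
$$
\end{enumerate}
For $K=\lfloor\kappa\ep^{-2}\rfloor$, the right hand sides in parts 2 and 3 are at most $e^{-\kappa/\ep^2}$.
\end{thm}

\begin{thm}\label{sharp}
Both estimates are optimal up to the constants, in the following sense.
\begin{enumerate}
\item There is a one-parameter family of clamped Coulomb models satisfying (H1) and (H2) such that, for almost every value of the parameter,
$$
\limsup_{k\to\infty}\big(|E_1^{(k)}|/\sqrt{k!}\,\big)^{1/k}>0.
$$
\item There is a free Coulomb molecule satisfying (H1)--(H3) for which, at angular momentum zero, the series $E_1$ and $E_2$ coincide, but $\mathsf E_2(\ep)-\mathsf E_1(\ep)\ge e^{-C/\ep^2}$ for small $\ep$.
\end{enumerate}
\end{thm}

\noindent Remarks:
\begin{enumerate}
\item In the clamped model, Herman assumes two surfaces asymptotic to $\frac{a\pm b}2|q|^2$ with $0<b<a$. This implies (H2). Our hypothesis also admits $b=0$, which is forced when the electronic angular momentum is $2$ or more. Bent equilibria are covered as well.

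\item Suppose the Coulomb potential is replaced by a bounded real potential with the same symmetries, which is a $C^\infty$ function of $R$ with values in $L^\infty(\R^{3N})$. This is the smooth setting of \cite{Her}. Our proof, with $U(q)=1$ in Lemma \ref{normal}, then gives parts 2 and 3 for each fixed $K$, with error $C_K\ep^{K+1}$. Indeed, analyticity is used only to bound Taylor coefficients and remainders geometrically.

\item If the eigenfunctions of $\HH$ for $\lambda_n$ are all even in $X$, or all odd, then $E_n(\ep)$ contains only even powers of $\ep$. For a Renner-Teller pair in the clamped model with $G=SO(2)$, this is always the case.

\item By part 2 of Theorem \ref{sharp}, no method of summing the series, Borel's included, can in general reduce the error below $\frac12e^{-C/\ep^2}$.

\item The constants depend on $\pi$ and $L$, and we do not find the best $\kappa$. Degenerate minima, such as $b=a$, are not treated. The examples in Theorem \ref{sharp} have non-integer charges, and we do not prove divergence for any particular physical molecule.
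\end{enumerate}

Section \ref{construction} sets up the formal expansion, and Section \ref{properties} estimates its terms. Section \ref{eigenstates} treats the ground state crossing. Section \ref{degeneracy} resolves the degenerate levels, and Section \ref{proof} completes the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in the Appendix.

\section{The Construction of the Quasimodes}\label{construction}

Until the Appendix we subtract $E_0$ from $h$, so that $E_0=0$. We write $\jx=(1+|x|^2)^{1/2}$, $\cE^2=\cE\cap H^2$, and $B_\delta=\{q\in\cY:|q|<\delta\}$. The positive constants $C$ and $c$ may change from line to line. They never depend on $\ep$ or on the order of the expansion.

\subsection{Coordinates Near the Equilibrium}

\begin{lem}\label{normal}
For small $\delta$, there is an isometry $\cJ$ from the equivariant functions in $L^2(B_\delta;\cE)$ onto the elements of $\mathcal H_\pi$ that vanish outside $G(R^0+B_\delta)$. There is also a formally symmetric operator, commuting with the action of $G_0$,
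\begin{equation}\label{Htilde}
\tilde H=\tilde h(q)+\ep^4\sum_{|\alpha|\le2}\jx^{2-|\alpha|}A_\alpha(q)\,\pa_q^\alpha,
\end{equation}
with the following properties.
\begin{enumerate}
\item If $v$ is equivariant, has compact support in $B_\delta$, and $\jx^2\pa_q^\alpha v\in L^2(B_\delta;\cE^2)$ for $|\alpha|\le2$, then $\cJ v\in D(H_\pi(\ep))$ and $H_\pi(\ep)\cJ v=\cJ\tilde Hv$.
\item The operator $\tilde h(q)$ is unitarily equivalent to $h(R^0+q)$, and $\tilde h(0)=h(R^0)$. Moreover, $\sum_{|\alpha|=2}A_\alpha(0)\pa_q^\alpha=-\frac12\Delta_q$.
\item For $A=\tilde h$ or $A=A_\alpha$, the operator $e^{\tau\jx}A(q)e^{-\tau\jx}$ is a polynomial of degree at most $2$ in $\tau$. Its coefficients are holomorphic near $q=0$, with values in the bounded operators from $\cE^2$ to $\cE$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} We first remove the rotations. By the tubular neighborhood theorem, an element $\Psi\in\mathcal H_\pi$ supported in $G(R^0+B_\delta)$ corresponds to the equivariant function $u(q)=\Psi(R^0+q)$.

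Let $e_1,\dots,e_d$ be an orthonormal basis of $\cY$. Let $(\xi_k)$ be a basis of the orthogonal complement of the Lie algebra of $G_0$ in that of $G$. The vectors $e_i$ and $\xi_k(R^0+q)$ form a frame at $R^0+q$. Its Gram matrix $\Gamma(q)$ is polynomial in $q$ and block diagonal at $q=0$. The derivatives of $\Psi$ along this frame are $Y_iu$, where the list $(Y_i)$ consists of the $\pa_{q_i}$ and the $d\rho(\xi_k)$. With $w=\mathrm{const}\cdot\sqrt{\det\Gamma}$, we therefore have
$$
\|\Psi\|^2=\int\|u\|^2w\,dq,\qquad\|\nabla_\cX\Psi\|^2=\int\sum_{i,k}(\Gamma^{-1})_{ik}\langle Y_iu,Y_ku\rangle\,w\,dq.
$$
Each $Y_i$ is formally skew-symmetric. Hence $\Delta_\cX$ acts on $w^{1/2}u$ as
\begin{equation}\label{laplace}
w^{-1/2}\sum_{i,k}Y_i\,w\,(\Gamma^{-1})_{ik}\,Y_k\,w^{-1/2}.
\end{equation}
This operator commutes with $G_0$, because the span of the $\xi_k$ is invariant under $G_0$. Each $d\rho(\xi_k)$ is a first order differential operator in $x$ whose coefficients are at most linear.

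Next we fix the Coulomb singularities, following \cite{Hu}. Choose a radial $\chi\in C_0^\infty(\R^3)$ with $\chi(0)=1$, such that the functions $\chi(\cdot-R_j^0)$ have disjoint supports. Let $q_j\in\R^3$ be the displacement of the $j$th nucleus, and define
$$
F_q(y)=y+\sum_j\chi(y-R_j^0)\,q_j,\qquad
(U(q)\psi)(x)=\prod_i\big(\det DF_q(x_i)\big)^{1/2}\,\psi\big(F_q(x_1),\dots,F_q(x_N)\big).
$$
For small $q$, the operator $U(q)$ is unitary and preserves $\cE^2$. Since $G_0$ fixes each $R_j^0$, we have $U(gq)=\rho(g)U(q)\rho(g)^{-1}$ for $g\in G_0$. Put $\tilde h(q)=U(q)h(R^0+q)U(q)^{-1}$, and define $\cJ$ by $\cJ^{-1}\Psi=w^{1/2}Uu$.

Conjugation by $U(q)$ replaces $x_i$ by $F_q(x_i)$. It turns $\nabla_x$ into a first order operator in $x$, and it adds such an operator to $\pa_{q_i}$. The coefficients of these operators are holomorphic in $q$, and bounded together with all their $x$-derivatives.

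We have $F_q(R_j^0)=R_j^0+q_j$. Also $F_q(y)-F_q(y')=(1+B)(y-y')$, where the matrix $B$ is linear in $q$ and is $O(|q|)$ uniformly in $y,y'$. Each electronic Coulomb term thus becomes its value at $q=0$, multiplied by a bounded function that is holomorphic in $q$. By Hardy's inequality it is bounded from $\cE^2$ to $\cE$.

Conjugating (\ref{laplace}) and the remaining terms of $H(\ep)$ now gives (\ref{Htilde}) and part 2. Part 3 follows because conjugation by $e^{\tau\jx}$ replaces $\nabla_x$ by $\nabla_x-\tau\nabla\jx$. For part 1, use the local coordinates $(t,q)\mapsto g\exp(\sum t_k\xi_k)(R^0+q)$. The hypothesis on $v$ puts all derivatives of $\cJ v$ of order at most two in $L^2$. $\square$

\subsection{The Matrix Elements of the Electronic Hamiltonian}

Write $\tilde h(q)=\sum_jh_j(q)$, with $h_j$ homogeneous of degree $j$. Let $\tilde P(q)=U(q)P(q)U(q)^{-1}$ and $Q=1-P$. Let $S$ be the reduced resolvent of $h_0$ at $0$, so that $Sh_0=Q$ and $SP=0$.

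\begin{lem}\label{matrix}
We have $Ph_1(q)P=0$. The limit $W$ exists, and
$$
W=P(h_2-h_1Sh_1)P,\qquad W(q)\ge c|q|^2P,\qquad\|\tilde h(q)\tilde P(q)-W(q)\|=O(|q|^3).
$$
\end{lem}

\noindent{\bf Proof:} Analytic perturbation theory \cite[Chapters II and VII]{Ka} gives
$$
\tilde h\tilde P=Ph_1P+\big(Ph_2P-Ph_1Sh_1P-Ph_1Ph_1S-Sh_1Ph_1P\big)+O(|q|^3).
$$
By (H2), $\tilde h(q)\tilde P(q)\ge c|q|^2\tilde P(q)$. So the linear function $Ph_1(q)P$ is non-negative, and hence zero. The other statements follow, since $U(q)\to1$ strongly as $q\to0$. $\square$

\subsection{The Formal Expansion}

Put $q=\ep X$ and expand (\ref{Htilde}) as $\hat H=\sum_{j\ge0}\ep^jH_j$. Then
$$
H_0=h_0,\qquad H_1=h_1(X),\qquad H_2=h_2(X)-\tfrac12\Delta_X.
$$
Each $H_j$ is symmetric on test functions and commutes with $G_0$. By Lemma \ref{normal} and Cauchy's estimates, $H_j$ is a finite sum of terms
\begin{equation}\label{terms}
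\jx^sA\,X^\beta\pa_X^\alpha,\qquad s\in\{0,1,2\},\qquad|\alpha|+|\beta|=j-2s.
\end{equation}
Here the operators $A$ act only on the electrons, and the sum over all terms satisfies
\begin{equation}\label{cauchy}
\sum\ \sup_{|\tau|\le1}\big\|e^{\tau\jx}Ae^{-\tau\jx}\big\|_{\cE^2\to\cE}\le C^{j+1}.
\end{equation}
To check the degree in (\ref{terms}), note that a term from $A_\alpha$ has $s=2-|\alpha|$ and $|\beta|=j-4+|\alpha|$.

We now invert $\hat H-\ep^2z$ as a formal series. The spaces on which the following operators act are supplied in Section \ref{properties}. Define
$$
r=r(z)=(\HH-z)^{-1}P,\qquad D=P(H_2-H_1SH_1),\qquad H_j^z=H_j-\delta_{j2}z.
$$
By Lemma \ref{matrix}, $DP=\HH P$. Put
$$
\mathcal M=\ep^{-2}r-\ep^{-1}rH_1S+(1-rD)S.
$$
In the product $\mathcal M(\hat H-\ep^2z)$, the coefficient of $\ep^{-2}$ is $rH_0=0$. The coefficient of $\ep^{-1}$ is $rH_1-rH_1Q=rH_1P=0$. The constant term is $r(D-z)+Q-rDQ=1$. Therefore
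\begin{equation}\label{Tj}
\mathcal M(\hat H-\ep^2z)=1+\sum_{j\ge1}\ep^jT_j,\qquad T_j=(1-rD)SH_j^z+r\big(H_{j+2}-H_1SH_{j+1}^z\big).
\end{equation}
The operator $\mathcal M$ is injective, since $Q\mathcal M=S$ and $\mathcal MP=\ep^{-2}r$. It follows that
\begin{equation}\label{resolvent}
\cR(z)=\Big(1+\sum_{j\ge1}\ep^jT_j\Big)^{-1}\ep^2\mathcal M
\end{equation}
is a two-sided inverse of $\ep^{-2}\hat H-z$. It is a power series in $\ep$ with constant term $r(z)$.

\section{Properties of the Leading Order Hamiltonian}\label{properties}

The estimates in this section hold without the restriction to equivariant functions, which all the operators in (\ref{Tj}) preserve. Let
$$
\Lambda=\tfrac12(-\Delta_X+|X|^2-d)+1,
$$
whose eigenvalues are $1,2,\dots$. For $0\le\tau\le1$, define
$$
|u|_\tau=\big\|e^{\tau(\Lambda+\jx)}u\big\|_{L^2(\cY;\cE)},\qquad\|u\|_\tau=\big\|e^{\tau(\Lambda+\jx)}u\big\|_{L^2(\cY;\cE^2)}.
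$$

\begin{lem}\label{sa}
The operator $\HH$ is self-adjoint on $D(\Lambda)$ and has compact resolvent.
\end{lem}

\noindent{\bf Proof:} We follow the argument of \cite{Her}. Choose $\omega$ with $W(X)\le\frac12\omega^2|X|^2$, and put $H_\omega=\frac12(-\Delta+\omega^2|X|^2)$. Since $-\Delta|X|^2-|X|^2\Delta\ge-2d$, we have $\|\frac12\omega^2|X|^2f\|\le\|H_\omega f\|+C\|f\|$. Since $W\ge c|X|^2$, the difference $\HH-H_\omega$ is $H_\omega$-bounded with relative bound at most $1-2c/\omega^2<1$. The Kato-Rellich theorem applies. $\square$

\medskip
Fix an eigenvalue $\lambda$ of $\HH$. Fix also a closed annulus $\mathcal Z$ centered at $\lambda$ that meets no spectrum and surrounds no other eigenvalue.

\begin{lem}\label{weights}
There is $\tau_0\in(0,1]$ such that the following hold, uniformly for $0\le\tau\le\tau_0$ and $z\in\mathcal Z$.
\begin{enumerate}
\item $\|Su\|_\tau\le C|u|_\tau$, and $\Ran P\subset e^{-\tau_0\jx}\cE^2$.
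\item $\|r(z)\Lambda u\|_\tau\le C\|e^{\tau\Lambda}Pu\|$.
\item Every eigenfunction $f$ of $\HH$ for $\lambda$ has $\|f\|_{\tau_0}<\infty$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} Let $h_0(\tau)=e^{\tau\jx}h_0e^{-\tau\jx}$. For small $\tau$, and $\zeta$ on a small circle about $0$, the operator $h_0(\tau)-\zeta:\cE^2\to\cE$ has a uniformly bounded inverse. Moreover,
$$
(h_0-\zeta)^{-1}e^{-\tau\jx}=e^{-\tau\jx}(h_0(\tau)-\zeta)^{-1}.
$$
Integrating against $d\zeta/\zeta$ gives the bound on $S$. Integrating against $d\zeta$ shows that $P$ maps the dense subspace $e^{-\tau_0\jx}\cE$ into $e^{-\tau_0\jx}\cE^2$. Since $P$ has finite rank, part 1 follows. In particular, $\|u\|_\tau\le C\|e^{\tau\Lambda}u\|$ when $u=Pu$.

The operator $\HH$ is quadratic in the creation and annihilation operators. So on functions with values in $\Ran P$,
$$
B(\tau):=e^{\tau\Lambda}\Lambda^{-1}(\HH-z)e^{-\tau\Lambda}=B_0(z)+e^{2\tau}B_++e^{-2\tau}B_-
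$$
with bounded coefficients. By Lemma \ref{sa}, $B(0)$ is the adjoint of the isomorphism $(\HH-\bar z)\Lambda^{-1}$. Hence $B(\tau)$ has a uniformly bounded inverse for small $\tau$. The identity $r(z)\Lambda e^{-\tau\Lambda}=e^{-\tau\Lambda}B(\tau)^{-1}$ gives part 2. Integrating in $z$ and using finite rank again gives part 3. $\square$

\begin{lem}\label{monomial}
Let $n\ge1$, and let $w$ be a product of at most $n$ factors $X_i$ and $\pa_{X_i}$. Let $p\in\{0,1\}$ with $n\ge2p$. For $0\le\tau'<\tau\le1$ and $\sigma=\tau-\tau'$,
$$
\big\|e^{\tau'\Lambda}\Lambda^{-p}\,w\,e^{-\tau\Lambda}\big\|\le C^n(n/\sigma)^{n/2-p}.
$$
If $n=2p$, the bound $C^n$ also holds for $\tau'=\tau$.
\end{lem}

\noindent{\bf Proof:} Expand $w$ into at most $2^n$ products of creation and annihilation operators. Each product maps the eigenspace $\Lambda=\nu$ into an eigenspace $\Lambda=\nu'$, with norm at most $(\nu+n)^{n/2}$. The shift $\nu'-\nu$ depends only on the product and is at most $n$ in absolute value. In particular $\nu+n\le(2n+1)\nu'$. So the norm in question is at most
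$$
2^n(2n+1)\,e^{n}\sup_{\nu\ge1}\,(\nu+n)^{n/2-p}e^{-\sigma\nu}.
$$
Now use $\sup_{y>0}y^ke^{-\sigma y}\le(k/\sigma)^k$. $\square$

\begin{prop}\label{Tbound}
For $j\ge1$, $z\in\mathcal Z$, $0\le\tau'<\tau\le\tau_0$, and $\sigma=\tau-\tau'$,
$$
|H_j^zu|_{\tau'}\le C^j(j/\sigma)^{j/2}\|u\|_\tau,\qquad\|T_ju\|_{\tau'}\le C^j(j/\sigma)^{j/2}\|u\|_\tau.
$$
\end{prop}

\noindent{\bf Proof:} Consider a term (\ref{terms}). The factor $\jx^s$ contributes $\sup_x\jx^se^{-\sigma\jx}\le(j/\sigma)^s$. By Lemma \ref{monomial}, the monomial contributes $C^j(j/\sigma)^{j/2-s}$. With (\ref{cauchy}), this gives the first bound.

Write $h_1(X)=\sum_i h_{1,i}X_i$. By Lemmas \ref{normal} and \ref{weights}, the operators $\jx^sP$ and $\jx^sSh_{1,i}P$ are bounded on $\cE$. So are their adjoints, $P\jx^s$ and $Ph_{1,i}S\jx^s$. Consequently $P(H_{j+2}-H_1SH_{j+1}^z)$ is a sum of terms $A'w$, where $w$ has at most $j+2$ factors and $A':\cE^2\to\Ran P$ is bounded. The norms of the $A'$ add up to at most $C^j$.

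Write $rA'w=(r\Lambda)A'(\Lambda^{-1}w)$. Part 2 of Lemma \ref{weights}, and Lemma \ref{monomial} with $p=1$ and $n=j+2$, give the required bound for the second term of $T_j$ in (\ref{Tj}). The same argument with $n=2$ shows that $rD$ is bounded in the norm $\|\cdot\|_{\tau'}$. The first term of $T_j$ is then controlled by the bounds on $S$ and $H_j^z$. $\square$

\medskip
Let $\mathcal G$ be the space of equivariant $u$ with $\|u\|_\tau<\infty$ for all $\tau<\tau_0$. Define $\mathcal F\supset\mathcal G$ in the same way with $|u|_\tau$. We have shown that $H_j$ maps $\mathcal G$ to $\mathcal F$, and that the coefficients of $\mathcal M$ and $\cR(z)$ map $\mathcal F$ to $\mathcal G$. They are holomorphic in $z$ inside $\mathcal Z$. This justifies (\ref{Tj}) and (\ref{resolvent}) on formal Laurent series with coefficients in these spaces. By approximation with test functions, $H_j$ is symmetric on $\mathcal G$.

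We call a series $\sum\ep^ku_k$ with coefficients in a normed space \emph{Gevrey} if $\|u_k\|\le C^{k+1}\sqrt{k!}$. For coefficients in $\mathcal G$ we use the norm $\|\cdot\|_{\tau_1}$, where $\tau_1=\tau_0/2$.

\begin{thm}\label{gevrey}
If $\HH f=\lambda f$, then $\cR(z)f$ is Gevrey, uniformly for $z\in\mathcal Z$.
\end{thm}

\noindent{\bf Proof:} We have $\ep^2\mathcal Mf=(\lambda-z)^{-1}f$. For $k\geq1$, the coefficient of $\ep^k$ in $(\lambda-z)\cR(z)f$ is thus a sum of $2^{k-1}$ terms
$$
\pm T_{j_1}\cdots T_{j_n}f,\qquad j_1+\dots+j_n=k.
$$
Apply Proposition \ref{Tbound} to the $i$th factor with $\sigma=\tau_1j_i/k$. These losses add up to $\tau_1$, so
$$
\|T_{j_1}\cdots T_{j_n}f\|_{\tau_1}\le C^k(k/\tau_1)^{k/2}\|f\|_{\tau_0}.
$$
Finally, $k^k\le e^kk!$. $\square$

\section{The Eigenstates of the Leading Order Hamiltonian}\label{eigenstates}

This section is not needed for Theorem \ref{main}. Consider the clamped model at the linear configuration, with $G=SO(2)$ and $\pi(\theta)=e^{il\theta}$. Suppose the electronic level is spanned by two complex conjugate states with angular momenta $\pm l^{el}\neq0$. Rotation by a half turn shows that equivariant functions with values in $\Ran P$ have parity $(-1)^{l+l^{el}}$, as claimed in Remark 3.

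In this basis the diagonal entries of $W$ are equal and rotation invariant. The off-diagonal entry is a quadratic form with angular momentum $\pm2l^{el}$, so it vanishes if $l^{el}\ge2$. If $l^{el}=1$, then in a suitable real basis
$$
W(X)=\tfrac{a-b}2|X|^2+b\,XX^T,\qquad0\le b<a,
$$
and $\HH$ is the operator of Renner and Herman. Put $\tilde b=b/a$. Herman proved that the ground state has $|l|\le1$, and his computations indicate a crossing near $\tilde b=0.925$. We prove that a crossing exists and is unique, but we do not estimate its position.

\begin{prop}\label{crossing}
Let $l^{el}=1$, and consider all values of $l$ together. There is $\tilde b_*\in(0,1)$ such that the ground state of $\HH$ is double, with $l=\pm1$, for $0\le\tilde b<\tilde b_*$. It is triple at $\tilde b_*$, and it is simple, with $l=0$, for $\tilde b_*<\tilde b<1$.
\end{prop}

\noindent{\bf Proof:} After a dilation, $\HH/\sqrt{a-b}$ becomes $\frac12(-\Delta+|X|^2)+sXX^T$, where $s=\tilde b/(1-\tilde b)$. In polar coordinates, the sector $l$ consists of the functions $e^{il\phi}(u(r)e_r+iv(r)e_\phi)$. On these the quadratic form is
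$$
\frac12\int_0^\infty\Big(|u'|^2+|v'|^2+\frac{|lu-v|^2+|u-lv|^2}{r^2}+r^2(|u|^2+|v|^2)+2sr^2|u|^2\Big)r\,dr.
$$
Its lowest eigenvalue $\nu_l(s)$ is continuous, concave, and non-decreasing in $s$. For $l=0$ the components decouple. Then $\nu_0(s)=2$, and this eigenvalue is simple for $s>0$.

Let $l\ne0$. At $s=0$ the two lowest levels are $|l|$ and $|l|+2$, and the first is simple. Restricting the form to $u=0$ gives $\nu_l(s)\le1+\sqrt{l^2+1}$. As $s\to\infty$, the normalized minimizers are bounded in the form domain of $\Lambda$, hence precompact in $L^2$. Every limit has $u=0$. By lower semicontinuity, $\nu_l(s)\to1+\sqrt{l^2+1}$.

By concavity, $\nu_l$ increases strictly as long as it is below this limit. Hence $\nu_l(s)>2$ when $|l|\ge2$ and $s>0$. The function $\nu_1=\nu_{-1}$ starts at $1$, tends to $1+\sqrt2$, and takes the value $2$ exactly once. It is simple in its sector, because the next eigenvalue there is at least $3$. $\square$

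\medskip
Suppose (H3) holds with this single equilibrium, and $\tilde b\ne\tilde b_*$. Then the ground state of $H(\ep)$ has the same multiplicity and angular momenta for small $\ep$. To see this, apply Theorem \ref{main} with $G$ trivial and with $G=SO(2)$, and note that complex conjugation exchanges $l$ and $-l$.

\section{Degeneracy of the Quasimode Energies}\label{degeneracy}

A multiple eigenvalue of $\HH$ may split at any later order. We show that the factorial bounds survive this splitting.

Products of Gevrey series are Gevrey, since $j!\,(k-j)!\le k!$. The same inequality shows that substituting a Gevrey matrix series without constant term into a convergent power series gives a Gevrey series. The class is also preserved by division by a power of $\ep$, when the quotient is a power series, since $(k+n)!\le2^{k+n}k!\,n!$.

\begin{lem}\label{rellich}
A Gevrey series $\mathbb M$ of Hermitian matrices is diagonalized by a unitary Gevrey series. If $\mathbb M$ is even in $\ep$, the unitary series can be chosen even.
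\end{lem}

\noindent{\bf Proof:} We use Rellich's reduction and induct on the size of the matrix. If all coefficients are scalar, there is nothing to prove. Otherwise $\mathbb M=s(\ep)I+\ep^n\mathbb M'$, where $s$ is a real polynomial, $\mathbb M'$ is Gevrey, and $\mathbb M'(0)$ is not scalar.

Integrate the Neumann series for $(\zeta-\mathbb M')^{-1}$ around one eigenvalue of $\mathbb M'(0)$ and divide by $2\pi i$. This gives a Gevrey series $p$ with $p=p^2=p^*$ that commutes with $\mathbb M'$. Let $p_0$ be its constant term. The series
\begin{equation}\label{nagy}
\mathcal U=\big(pp_0+(1-p)(1-p_0)\big)\big(1-(p-p_0)^2\big)^{-1/2}
\end{equation}
is Gevrey and unitary, and $p\,\mathcal U=\mathcal Up_0$; see \cite[I.4.6 and I.6.8]{Ka}. So $\mathcal U^*\mathbb M'\mathcal U$ splits into two smaller blocks. Every step preserves evenness. $\square$

\begin{thm}\label{formal}
Let $\lambda$ be an eigenvalue of $\HH$ of multiplicity $m_\lambda$. There are $m_\lambda$ Gevrey series $\phi_n$ with coefficients in $\mathcal G$, and real Gevrey series $E_n=\lambda\ep^2+O(\ep^3)$, such that $\hat H\phi_n=E_n\phi_n$. The constant terms of the $\phi_n$ form an orthonormal basis of the eigenspace. If the eigenspace has a definite parity in $X$, the $E_n$ are even.
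\end{thm}

\noindent{\bf Proof:} Let $\Pi=-\frac1{2\pi i}\oint\cR(z)\,dz$, taken over a circle in $\mathcal Z$. Since $\cR(z)$ is a two-sided inverse, it satisfies the resolvent identity. The usual argument with two concentric circles, applied to each coefficient, gives $\Pi^2=\Pi$. Also, $\Pi$ commutes with $\hat H$. Its constant term $\Pi_0$ is the eigenprojection of $\HH$ for $\lambda$.

Let $(f_n)$ be an orthonormal basis of $\Ran\Pi_0$. By Theorem \ref{gevrey}, the series
$$
u_n=\Pi f_n\qquad\text{and}\qquad\ep^{-2}\hat Hu_n=-\frac1{2\pi i}\oint z\,\cR(z)f_n\,dz
$$
are Gevrey, with constant terms $f_n$ and $\lambda f_n$.

Every power series $v=\Pi v$ is a combination of the $u_n$ with scalar power series as coefficients. Indeed, its constant term is a combination $\sum c_nf_n$. Then $\ep^{-1}(v-\sum c_nu_n)$ is again a power series fixed by $\Pi$, and we iterate. In particular, $\ep^{-2}\hat H$ preserves the span of the $u_n$.

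The Gram matrix of the $u_n$ is Gevrey and equals $I+O(\ep)$. Multiplying by its inverse square root gives an orthonormal Gevrey basis $\tilde u_n$. In this basis $\ep^{-2}\hat H$ has the matrix
$$
\mathbb M_{n'n}=\langle\tilde u_{n'},\ep^{-2}\hat H\tilde u_n\rangle.
$$
It is Gevrey and Hermitian, and its constant term is $\lambda I$. Now apply Lemma \ref{rellich}.

By (\ref{terms}), the reflection $X\mapsto-X$ changes $H_j$ to $(-1)^jH_j$. If the $f_n$ have a common parity, it therefore changes $u_n(\ep)$ to $\pm u_n(-\ep)$, with a common sign. The Gram matrix and $\mathbb M$ are then even. $\square$

\section{Proof of the Main Theorem}\label{proof}

Apply Theorem \ref{formal} to each eigenvalue below $L$, and under (H3) to each orbit. This gives the series $E_n$ and proves part 1.

\subsection{Truncation}

Drop the index $n$. Write $\phi=\sum\ep^k\phi_k$ and $E=\sum\ep^kE^{(k)}$, and let $\phi^K$ and $E_K$ be their sums through order $K$. Choose $\kappa$ so small that, for $K\le\kappa\ep^{-2}$, the bounds $(C\ep)^k\sqrt{k!}$ used below decrease by a factor of at least $2$ at each step up to $k=2K$. Then $\|\phi^K-\phi_0\|_{\tau_1}\le C\ep$.

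Take a radial $F\in C_0^\infty(B_\delta)$ with $0\le F\le1$ and $F=1$ on $B_{\delta/2}$. Define
$$
\Phi_K=\cJ\big[\ep^{-d/2}F(q)\,\phi^K(q/\ep)\big].
$$
By Lemma \ref{normal}, $\Phi_K\in D(H_\pi(\ep))$. Since $F(\ep X)\phi^K=\phi_0+O(\ep)$, the Gram matrix of these vectors is $I+O(\ep)$. For different orbits we take $\delta$ small enough that the supports are disjoint.

We work in the variable $X$. By Lemma \ref{monomial},
\begin{equation}\label{moments}
\big\||X|^k\pa_X^\alpha e^{-\tau_1\Lambda}\big\|\le C^{k+1}\sqrt{k!}\qquad\text{for }|\alpha|\le2.
\end{equation}
For small $\delta$ and $|q|\le\delta$, the Taylor remainders of order $k$ of the coefficients in (\ref{Htilde}) have norm at most $C^{k+1}|q|^k$. This remains true after conjugation by $e^{\tau_1\jx}$, and the weight absorbs the factors $\jx^s$. Hence
\begin{equation}\label{remainder}
\Big\|F(\ep X)\Big(\tilde H-\sum_{j<k}\ep^jH_j\Big)u\Big\|\le C^{k+1}\ep^k\sqrt{k!}\,\|u\|_{\tau_1}.
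\end{equation}
The formal eigenvalue equation cancels all terms of order at most $K$, so
$$
(\tilde H-E_K)\phi^K=\sum_{k\le K}\ep^k\Big(\tilde H-\sum_{j\le K-k}\ep^jH_j\Big)\phi_k-\sum_{\substack{j,k\le K\\ j+k>K}}\ep^{j+k}E^{(j)}\phi_k.
$$
After multiplication by $F(\ep X)$, the first sum has norm at most $(K+1)(C\ep)^{K+1}\sqrt{(K+1)!}$, by (\ref{remainder}). The second has norm at most $\sum_{k=K+1}^{2K}(C\ep)^k\sqrt{k!}$, which is at most twice its first term.

It remains to estimate $[\tilde H,F]\phi^K$. The commutator has order one in $\pa_X$. Its coefficients are bounded from $e^{-\tau_1\jx}\cE^2$ to $\cE$, and they vanish unless $\delta/2\le\ep|X|\le\delta$. On that set $1\le(2\ep|X|/\delta)^{K+1}$. So (\ref{moments}) bounds this term by $(C\ep)^{K+1}\sqrt{(K+1)!}$. Enlarging $C$, we obtain part 2.

\subsection{Counting the Eigenvalues}

Assume (H3), and let $\Pi_L$ be the spectral projection of $H_\pi(\ep)$ for $(-\infty,L\ep^2]$. We first show that $\Pi_L$ has rank at most $m$ for small $\ep$. We write the argument for one orbit. For several orbits, the norms below are summed over them.

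Let $f_1,\dots,f_m$ be the eigenfunctions of $\HH$ below $L$, and extend $F$ to a $G$-invariant function on $\cX$. Suppose the claim fails along a sequence $\ep\to0$. Then there are unit vectors $\Psi_\ep\in\Ran\Pi_L$ such that
$$
v_\ep(X)=\ep^{d/2}\,(\cJ^{-1}F\Psi_\ep)(\ep X)
$$
is orthogonal to every $f_n$, since these are only $m$ linear conditions.

The three terms of $H(\ep)$ are non-negative, and their expectations in $\Psi_\ep$ add up to at most $L\ep^2$. By (H3), the set where $F\ne1$ carries mass $O(\ep^2)$. So $\|v_\ep\|\to1$. Since $-\Delta_x\le C(\tilde h(q)+1)$, the norms $\|\nabla_xv_\ep\|$ are bounded.

The derivatives along $\cY$ are orthonormal components of $\nabla_\cX$. Conjugation by $w^{1/2}U$ changes them by first order operators in $x$ with bounded coefficients. Therefore $\|\nabla_Xv_\ep\|\le\ep\|\nabla_\cX\Psi_\ep\|+C\ep$, and
\begin{equation}\label{energy}
\tfrac12\|\nabla_Xv_\ep\|^2+\ep^{-2}\langle v_\ep,\tilde h(\ep X)v_\ep\rangle\le L+C\ep.
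\end{equation}

As $0$ is the bottom of the spectrum of $h_0$, (H2) gives $\tilde h(q)\ge c|q|^2+c(1-\tilde P(q))$ on $B_\delta$. Thus (\ref{energy}) bounds $\|\nabla_Xv_\ep\|$ and $\||X|v_\ep\|$, and it gives $\|(1-\tilde P(\ep X))v_\ep\|\le C\ep$. Since $\|\tilde P(q)-P\|\le C|q|$, we get $\|Qv_\ep\|\le C\ep$.

The functions $Pv_\ep$ take values in a finite dimensional space and are bounded in the form domain of $\Lambda$. So a subsequence of $v_\ep$ converges in $L^2$ to an equivariant unit vector $f=Pf$, orthogonal to all the $f_n$. We have $\tilde h\ge\tilde h\tilde P\ge0$. By Lemma \ref{matrix}, $\ep^{-2}(\tilde h\tilde P)(\ep X)\to W(X)$ uniformly on bounded sets. Lower semicontinuity in (\ref{energy}) now gives $\langle f,\HH f\rangle\le L$. This contradicts the choice of the $f_n$, and the claim is proved.

Let $\eta=(C\ep)^{K+1}\sqrt{K!}$, which is $O(\ep^3)$ uniformly in our range of $K$. Since $E_{n,K}\le(L-c)\ep^2$, part 2 and the spectral theorem give $\|(1-\Pi_L)\Phi_{n,K}\|\le C\eta\ep^{-2}\le C\ep$. The vectors $\Pi_L\Phi_{n,K}$ therefore have Gram matrix $I+O(\ep)$, and they form a basis of $\Ran\Pi_L$.

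In this basis, the matrix of $H_\pi(\ep)$ is $\operatorname{diag}(E_{n,K})+O(\eta)$. By Gershgorin's theorem, its ordered eigenvalues differ from the ordered $E_{n,K}$ by $O(\eta)$. For small $\ep$ the $E_{n,K}$ are already in non-decreasing order. Indeed, if two series first differ at order $k$, their truncations agree for $K<k$, and they differ by $\ep^k(\mathrm{const}+O(\ep))$, uniformly, for $K\ge k$. This proves part 3.

Finally, decrease $\kappa$ so that $C\sqrt\kappa\le e^{-1}$. For $K=\lfloor\kappa\ep^{-2}\rfloor$ and small $\ep$,
$$
(C\ep)^{K+1}\sqrt{K!}\le C\ep\,e^{-K}\le e^{-\kappa/\ep^2}.\qquad\square
$$

\section*{Appendix: Optimality of the Estimates}

We prove Theorem \ref{sharp}. Both examples have one electron, with $\mathcal H_{el}=L^2(\R^3)$. Write $h=h^{el}+V_{nn}$, where $V_{nn}$ is the nuclear repulsion. If all charges are multiplied by $\zeta$ and all lengths are divided by $\zeta$, then $H(\ep)$ becomes $\zeta^2$ times the operator in which $V_{nn}$ is replaced by $\zeta V_{nn}$. So we may work with $h^{el}+\zeta V_{nn}$ for any $\zeta>0$.

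Let $e$ denote the ground state energy of $h^{el}$. Let $\psi_0$ be the hydrogen ground state and $\varphi=|\psi_0|^2*|\cdot|^{-1}$. This function is radial, and $\varphi'(r)=-\mathcal Q(r)/r^2$, where $\mathcal Q(r)=\int_{|y|<r}|\psi_0|^2$.

\subsection*{A.1\quad Divergence of the Series}

We show that the coefficients depend polynomially on a parameter, and we evaluate these polynomials at one point. The use of polynomial dependence to prove generic divergence is borrowed from P\'erez-Marco \cite{PM}.

Take the clamped model with $G$ trivial, outer nuclei at $(0,0,\pm1)$, and charges $(\eta,1,\eta)$. By the proof of Lemma \ref{normal}, $e$ is jointly analytic in $(\eta,q)$ near $(0,0)$. It is radial in $q$. Put $r=(1+|q|^2)^{1/2}$. First order perturbation theory gives
$$
e(q)+\zeta V_{nn}(q)=\mathrm{const}+2\eta\big(\zeta/r-\varphi(r)+O(\eta)\big).
$$
The $r$-derivative of $\zeta/r-\varphi(r)$ is $(\mathcal Q(r)-\zeta)/r^2$, and $\mathcal Q'(1)>0$. Fix a small $\eta>0$. Then there is $\zeta_*>0$, close to $\mathcal Q(1)$, at which the coefficient of $|q|^2$ vanishes and the coefficient $\gamma$ of $|q|^4$ is positive. For $0<\zeta<\zeta_*$, define $t>0$ by $t^4=2\eta(\zeta_*-\zeta)$. Up to a constant, the surface is
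$$
\gamma|q|^4+O(|q|^6)+t^4\big(1-(1+|q|^2)^{-1/2}\big),
$$
where the $O(|q|^6)$ term does not depend on $t$. So (H1) and (H2) hold, and $\lambda_1=t^2$.

Conjugate $\tilde H$ by the operator (\ref{nagy}) formed from $p=\tilde P(q)$ and $p_0=P$. This operator is analytic in $q$, on both $\cE$ and $\cE^2$, and it does not depend on $t$. The result is the sum of the surface above and
$$
h^\perp(q)-\tfrac{\ep^4}2\Delta_q+\ep^4\sum_{|\alpha|\le1}A'_\alpha(q)\pa_q^\alpha.
$$
Here $h^\perp$ and the $A'_\alpha$ are analytic and independent of $t$, with $Ph^\perp=h^\perp P=0$ and $h^\perp(0)=h_0$.

Substitute $\ep=t^3\theta$ and $q=t^2\theta Y$. The operator becomes $h^\perp(t^2\theta Y)+t^8\theta^2\mathcal A$, where
$$
\mathcal A=-\tfrac12\Delta_Y+\tfrac12|Y|^2+\gamma\theta^2|Y|^4+\sum_{j\ge1}\theta^j\mathcal B_j(t).
$$
Each $\mathcal B_j$ is a polynomial in $t$ of degree at most $2j$, with $\mathcal B_j(0)=0$. Write $E_1-E_0=t^8\theta^2p$, with $p=\sum p_k\theta^k$. The formal eigenvalue equation is equivalent to
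$$
P(\mathcal A-p)\phi=0,\qquad Q\phi=-S\big[(h^\perp(t^2\theta Y)-h_0)\phi+t^8\theta^2(\mathcal A-p)\phi\big].
$$
We have $p_0=1$, and $\phi_0$ is $e^{-|Y|^2/2}$ times the electronic ground state. Normalize $\phi$ so that its higher coefficients are orthogonal to $\phi_0$. The two equations then determine $\phi_k$ and $p_k$ uniquely from lower orders, using only $S$ and the reduced resolvent of the oscillator. By induction, $\phi_k$ and $p_k$ are polynomials in $t$ of degree at most $4k$. Moreover,
$$
E_1^{(k+2)}=t^{2-3k}p_k(t).
$$

At $t=0$ the equations are those of the planar oscillator $-\frac12\Delta+\frac12|Y|^2+g|Y|^4$, with $g=\gamma\theta^2$. Factorial growth for quartic oscillators goes back to Bender and Wu \cite{BW}. The bound we need is elementary. Put $s=|Y|^2$ and $\pa_s\log\phi=-\frac12+w$. Then
$$
2sw-2(sw)'=2sw^2-gs^2+p-1.
$$
Write $w=\sum_{n\ge1}(-g)^nw_n$, where $w_n=\sum_kw_{n,k}s^k$ is a polynomial. We obtain $p=1-2w(0)$ and
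$$
w_{n,k}=(k+2)\,w_{n,k+1}+\Big(\text{coefficient of }s^k\text{ in }\ \tfrac12\delta_{n1}s+\sum_{i+j=n}w_iw_j\Big).
$$
So all $w_{n,k}$ are non-negative, $w_{n,n}\ge2^{-n}$, and $w_{n,0}\ge(n+1)!\,w_{n,n}$. Hence
$$
|p_{2n}(0)|\ge(\gamma/2)^n(n+1)!.
$$

Let $I\subset(0,\infty)$ be a compact interval, and write $\log^-y=\max(0,-\log y)$. The integral $\int_I\log^-|1-t/z|\,dt$ is bounded uniformly in $z\in\mathbb C\setminus\{0\}$. To see this, treat $|z|\ge2\max I$ and $|z|<2\max I$ separately. Factoring $p_{2n}$, which has at most $8n$ roots, we get
$$
\int_I\frac1n\log^-\Big|\frac{p_{2n}(t)}{p_{2n}(0)}\Big|\,dt\le C.
$$
By Fatou's lemma, the lower limit of the integrand is finite for almost every $t$. For such $t$ there is $c>0$ with $|E_1^{(2n+2)}|\ge c^n(n+1)!$ for infinitely many $n$. Since $\sqrt{(2n+2)!}\le2^{n+1}(n+1)!$, part 1 follows. $\square$

\subsection*{A.2\quad A Lower Bound for the Error}

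The splitting of the ground state of a non-planar molecule was already studied in \cite{KMSW}. We need only a rough lower bound, together with an example in which the hypotheses can be verified. Take the free model with four nuclei, $m_j=1$, and $Z_j=\frac14$. Then $\sum R_j=0$ on $\cX$.

\medskip\noindent{\bf Step 1: The electronic energy.} We claim that $e$ is $C^2$ near $R=0$ in $\cX$, and that
$$
e(R)=-\tfrac12+\tfrac16|R|^2+o(|R|^2).
$$
The Fourier transform of $|\cdot-y|^{-1}-|\cdot|^{-1}$ is $4\pi(e^{-ik\cdot y}-1)/|k|^2$. By dominated convergence, this is a $C^n$ function of $y$ with values in $H^{-n}$, for $n=0,1,2$. Since $H^2\cdot H^n\subset H^n$ in $\R^3$, the electronic potential $V(R)$ is $C^n$ as an operator from $H^2$ to $H^{-n}$.

The real normalized ground state $\psi$ is therefore continuous in $H^2$. The reduced resolvent $S_R$ maps $H^{-1}$ to $H^1$. Taking difference quotients in the eigenvalue equation shows that $\psi$ is $C^1$ in $H^1$, with $\pa\psi=-S_R(\pa V)\psi$. Differentiating $\pa e=\langle\psi,(\pa V)\psi\rangle$ then shows that $e$ is $C^2$, and that in each direction
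$$
\pa^2e=\langle\psi,(\pa^2V)\psi\rangle-2\langle(\pa V)\psi,S_R(\pa V)\psi\rangle.
$$
At $R=0$ we have $\pa V=0$, because $\sum R_j=0$. So the Hessian of $e$ there is that of $-\frac14\sum\varphi(R_j)$. Since $\Delta\varphi(0)=-4\pi|\psi_0(0)|^2=-4$, the claim follows.

Next, $h^{el}(R)$ is the average of four hydrogen Hamiltonians. The $j$th is at least $-\frac12+\frac38(1-P_j)$, where $P_j$ projects onto $\psi_0(\cdot-R_j)$. When $|R_j-R_k|$ is bounded away from $0$, the norm $\|P_j+P_k\|$ is bounded away from $2$. Together with the claim, this gives
$$
e(R)+\tfrac12\ge c\min(|R|^2,1)\qquad\text{on }\cX.
$$

\medskip\noindent{\bf Step 2: The equilibria.} Put $\zeta=t^3$ and $R=ty$. As $t\to0$,
$$
t^{-2}\big(e(ty)+\tfrac12+\zeta V_{nn}(ty)\big)\longrightarrow\sum_{j<k}\Big(\frac{|y_j-y_k|^2}{24}+\frac1{16|y_j-y_k|}\Big)
$$
in $C^2$ on compact sets without collisions. By the lower bound in Step 1, any fixed sublevel set of the left side stays in one such compact set for small $t$.

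Each summand on the right is a function of one distance, with a unique and non-degenerate minimum. So the minimizers are the regular tetrahedra of one particular size. They form two $SO(3)$-orbits, exchanged by inversion. The six distances are coordinates transverse to these orbits, so both are non-degenerate. By the $C^2$ convergence, for a small fixed $\zeta$ the surface $e+\zeta V_{nn}$ also has exactly two minimizing orbits. They are non-degenerate and exchanged by inversion, and (H1)--(H3) hold.

Take $\pi$ trivial. Then $\HH$ is the sum of two copies of a scalar harmonic oscillator. Choose $L$ just above its ground state energy, so that $m=2$. The inversion $(R,x)\mapsto(-R,-x)$ carries the construction at one orbit to the construction at the other. Hence the series $E_1$ and $E_2$ coincide.

\medskip\noindent{\bf Step 3: The splitting.} We use the ground state representation, as in \cite{KS}. Let $\Psi_1,\Psi_2$ be real orthonormal eigenfunctions for $\mathsf E_1,\mathsf E_2$. Since $|\Psi_1|$ also minimizes the energy in this sector, we may take $\Psi_1\ge0$.

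Collisions have codimension three in $\cX$. So there is a bounded, connected, smooth domain $\Omega_0\subset\cX$ that contains the nuclear supports of the two quasimodes and has no collisions in its closure. Let $\Omega=\Omega_0\times\{|x|<\ell\}$. The quasimodes satisfy $\|\jx\Phi_{n,2}\|\le C$, and they are within $O(\ep)$ of the span of $\Psi_1,\Psi_2$. For a large fixed $\ell$ and small $\ep$, it follows that
$$
\int_\Omega|\Psi_2-s\Psi_1|^2\ge\tfrac12\qquad\text{for all real }s.
$$

We use the Harnack inequality of \cite{AS}. A non-negative solution of $(-\Delta+V)u=0$ in a ball of radius $2$ satisfies $\sup u\le C\inf u$ on the concentric unit ball. The constant depends only on the dimension and on a bound for the Kato class modulus of $V$.

In the variables $\big(R/\ep^2,\ x/\sqrt{1+\ep^4\mu}\,\big)$, the equation for $\Psi_1$ has this form. Near $\Omega$ its potential is a bounded function plus the Coulomb attractions, and its Kato modulus is bounded uniformly in $\ep$. Any two points of $\Omega$ are joined by a chain of $O(\ep^{-2})$ unit balls in these variables. Hence $\Psi_1>0$ on $\Omega$, and $\sup_\Omega\Psi_1\le e^{C/\ep^2}\inf_\Omega\Psi_1$.

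Put $f=\Psi_2/\Psi_1$, and let $s$ be its mean over $\Omega$. The ground state representation and the Poincar\'e inequality on $\Omega$ give
$$
\mathsf E_2-\mathsf E_1\ \ge\ \frac{\ep^4}2\int_\Omega\Psi_1^2|\nabla f|^2\ \ge\ c\,\ep^4\Big(\frac{\inf_\Omega\Psi_1}{\sup_\Omega\Psi_1}\Big)^2\int_\Omega|\Psi_2-s\Psi_1|^2\ \ge\ e^{-C/\ep^2}.
$$
This proves part 2. $\square$

\begin{thebibliography}{99}
\bibitem{AS} M. Aizenman and B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, Comm. Pure Appl. Math. 35 (1982), 209--273.
\bibitem{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator, Phys. Rev. 184 (1969), 1231--1260.
\bibitem{BO} M. Born and R. Oppenheimer, Zur Quantentheorie der Molekeln, Ann. Phys. 84 (1927), 457--484.
\bibitem{CDS} J.-M. Combes, P. Duclos, and R. Seiler, The Born-Oppenheimer approximation, in \emph{Rigorous Atomic and Molecular Physics}, Plenum, 1981.
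\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{H1} G. A. Hagedorn, High order corrections to the time-independent Born-Oppenheimer approximation I: Smooth potentials, Ann. Inst. H. Poincar\'e A 47 (1987), 1--16.
\bibitem{H2} G. A. Hagedorn, High order corrections to the time-independent Born-Oppenheimer approximation II: Diatomic Coulomb systems, Comm. Math. Phys. 116 (1988), 23--44.
\bibitem{HJ} G. A. Hagedorn and A. Joye, A time-dependent Born-Oppenheimer approximation with exponentially small error estimates, Comm. Math. Phys. 223 (2001), 583--626.
\bibitem{HT1} G. A. Hagedorn and J. H. Toloza, Exponentially accurate semiclassical asymptotics of low-lying eigenvalues for $2\times2$ matrix Schr\"odinger operators, J. Math. Anal. Appl. 312 (2005), 300--329.
\bibitem{HT2} G. A. Hagedorn and J. H. Toloza, Exponentially accurate quasimodes for the time-independent Born-Oppenheimer approximation on a one-dimensional molecular system, Int. J. Quantum Chem. 105 (2005), 463--477.
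\bibitem{HS} B. Helffer and J. Sj\"ostrand, Multiple wells in the semi-classical limit I, Comm. Partial Differential Equations 9 (1984), 337--408.
\bibitem{Her} M. S. Herman, A Born-Oppenheimer expansion in a neighborhood of a Renner-Teller intersection, arXiv:0901.3560.
\bibitem{Hu} W. Hunziker, Distortion analyticity and molecular resonance curves, Ann. Inst. H. Poincar\'e A 45 (1986), 339--358.
\bibitem{Je} T. Jecko, On the mathematical treatment of the Born-Oppenheimer approximation, arXiv:1303.5833.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KS} W. Kirsch and B. Simon, Comparison theorems for the gap of Schr\"odinger operators, J. Funct. Anal. 75 (1987), 396--410.
\bibitem{KMSW} M. Klein, A. Martinez, R. Seiler, and X. P. Wang, On the Born-Oppenheimer expansion for polyatomic molecules, Comm. Math. Phys. 143 (1992), 607--639.
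\bibitem{LR} M. Ludewig and E. Rosenberger, Asymptotic eigenfunctions for Schr\"odinger operators on a vector bundle, arXiv:1309.4178.
\bibitem{PM} R. P\'erez-Marco, Convergence or generic divergence of the Birkhoff normal form, Ann. of Math. 157 (2003), 557--574.
\bibitem{Re} R. Renner, Zur Theorie der Wechselwirkung zwischen Elektronen- und Kernbewegung bei dreiatomigen, stabf\"ormigen Molek\"ulen, Z. Phys. 92 (1934), 172--193.
\bibitem{To} J. H. Toloza, Exponentially accurate error estimates of quasiclassical eigenvalues II: Several dimensions, J. Math. Phys. 44 (2003), 2806--2838.
\bibitem{Wa} J. K. G. Watson, The vibration-rotation Hamiltonian of linear molecules, Mol. Phys. 19 (1970), 465--487.
\end{thebibliography}

\end{document}
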